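\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newcommand{\id}{\mathcal{I}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\xb}{\overline{x}}
\newcommand{\zb}{\overline{z}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\mathrm{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The $PS$-functional calculus for noncommuting operators]{\bf Smooth slice functions, product rules and the\\ $PS$-functional calculus for noncommuting operators}
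\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $PS$-functional calculus defines poly slice monogenic functions of a paravector operator $T=T_0+e_1T_1+\dots+e_nT_n$. Its product rule is known when all the components of $T$ commute. We prove a product rule for arbitrary $T$ and show that it has no correction terms if and only if $T_0$ commutes with the other components. We then characterize the operators whose calculus extends continuously to all smooth slice functions on the $S$-spectrum, and we show that regularity of the calculus can replace commutativity. If the calculus is bounded in a $C^\gamma$ norm, the corrections to the product rule form a bidifferential expression of total order at most $2\gamma$. They vanish for $\gamma<1$, and the spectral mapping theorem holds for $\gamma<2$. All three bounds are optimal.
\end{abstract}

\maketitle

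\noindent AMS Classification: 47A60, 47A10, 47B40, 30G35.

\noindent Keywords: $PS$-functional calculus, $S$-spectrum, noncommuting operators, product rule, smooth slice functions, spectral mapping theorem.

\tableofcontents

\section{Introduction}

A polyanalytic function is a polynomial in $\zb$ with holomorphic coefficients, see \cite{Balk}. To evaluate it at an operator one needs a second operator in the role of $\zb$. The properties of the resulting calculus depend on how the two operators interact.

\medskip
In Clifford operator theory there is a natural choice. An $(n+1)$-tuple of bounded operators is encoded in the paravector operator $T=T_0+\sum_j e_jT_j$, whose conjugate is $\Tb=T_0-\sum_j e_jT_j$. The $S$-functional calculus defines $f(T)$ for slice monogenic $f$. It has a product rule and a spectral mapping theorem whether or not the components commute, see \cite{CSS,CGK,CGKS}.

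\medskip
Alpay, Colombo, Diki and Sabadini \cite{ACDS} extended this calculus to the poly slice monogenic functions $F(x)=\sum_k\xb^kf_k(x)$. Their $PS$-functional calculus is defined for every bounded paravector operator, but its product rule $(FG)(T)=F(T)G(T)$ is proved only for commuting components. The later polyanalytic calculi that come from the Fueter--Sce theorem \cite{DP,CDP1,CDP2} concern a different class of functions and also work with commuting components. Continuous slice functions are available for normal operators on Hilbert modules \cite{GMP,CK}. To our knowledge, the commutativity assumption of \cite{ACDS} has not been relaxed, and no spectral mapping theorem for the $PS$-functional calculus has been given.

\medskip
In this paper we remove the commutativity assumption and enlarge the class of functions. The first step is algebraic. Theorem \ref{general} is a product rule for every $T$. It implies that the rule of \cite{ACDS} holds if and only if $T_0$ commutes with $T_1,\dots,T_n$; no relation among $T_1,\dots,T_n$ is needed.

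\medskip
The main results concern smooth functions and are expressed through
$$
E(\zeta)=e^{\overline\zeta\,\Tb}e^{-\zeta T},\qquad \zeta\in\cc .
$$
The calculus extends continuously to all smooth slice functions defined near the $S$-spectrum if and only if $E$ grows at most polynomially (Theorem \ref{extension}). If $\|E(\zeta)\|=O(|\zeta|^\gamma)$, as happens when the calculus is bounded in a $C^\gamma$ norm, then for smooth $F$ and $G$, with $F$ intrinsic,
$$
F(T)G(T)=(FG)(T)+\sum_{k,\ell\geq1,\ k+\ell\leq2\gamma}\big(\partial_\jj^kF\ \db_\jj^{\,\ell} G\big)(T;C_{k,\ell}).
$$
Here the $C_{k,\ell}$ are explicit polynomials in $T$ and $\Tb$, and the notation $(T;C)$ means that $C$ is inserted between the functions of $\Tb$ and those of $T$ (Theorem \ref{smoothproduct}). The condition $\|E(\zeta)\|=o(|\zeta|)$ forces the exact product rule (Corollary \ref{automatic}), and the condition $\|E(\zeta)\|=o(|\zeta|^2)$ forces the spectral mapping theorem (Theorem \ref{smt}). The bound $2\gamma$ is attained whenever it is an integer greater than one, and in neither condition can $o$ be replaced by $O$ (Theorem \ref{sharp}). For self-adjoint components we determine all operators with a smooth calculus (Theorem \ref{hilbert}).

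\medskip
Several of our tools are classical. The passage to the complexification follows \cite{Vas}, see also \cite{Gantner}. Insertions and commutation formulas belong to the Feynman--Maslov calculus of ordered operators \cite{NSS}, and the formula above has the shape of Wick's normal ordering formula. Smooth calculi are built by Fourier inversion in \cite{Taylor,MP}. Our arguments on supports are modelled on the theory of generalized scalar operators \cite{CF}, where the calculus is multiplicative by definition. The ordered calculi in \cite{AS,Aristov} start from operators that each have a smooth calculus, which we do not assume. Finally, conjugating by $E$ and applying Liouville's theorem is the idea of Rosenblum's proof of the Fuglede theorem \cite{Ros}. Gorin and Karahanyan \cite{GK} proved a Fuglede type theorem under the growth condition $o(|\zeta|^{1/2})$ for pairs that are assumed to commute. Here commutation is a conclusion. The optimal exponents come from a symmetry of paravector operators and from an estimate of the total degree of the group commutator of $e^{zT}$ and $e^{w\Tb}$.

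\medskip
The plan is the following. Section \ref{prelim} collects the background. Section \ref{secgeneral} treats the product of poly slice monogenic functions. In Section \ref{sectempered} we derive commutation relations from the growth of $E$, and in Section \ref{secsmooth} we construct the smooth calculus. Section \ref{secmain} contains its product rule and the spectral mapping theorem. Section \ref{secsharp} is devoted to optimality and to self-adjoint components.

\section{Preliminary material}\label{prelim}

We use the notation of \cite{ACDS} and work throughout with the left calculus. Let $\rr_n$, $n\geq1$, be the real Clifford algebra generated by anticommuting units $e_1,\dots,e_n$ with $e_j^2=-1$, and let $(e_A)$ be its standard basis. Points of $\rr^{n+1}$ are identified with paravectors $x=u+\jj v$, where $u,v\in\rr$ and $\jj$ lies in the unit sphere $\mathbb S$ of the span of $e_1,\dots,e_n$. We put $\xb=u-\jj v$, $\partial_\jj=\frac12(\partial_u-\jj\partial_v)$ and $\db_\jj=\frac12(\partial_u+\jj\partial_v)$.

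\begin{definition}[Slice functions]
A left slice function on an axially symmetric open subset of $\rr^{n+1}$ is a function $F(u+\jj v)=F_0(u,v)+\jj F_1(u,v)$, where $F_0,F_1$ are $\rr_n$-valued, $F_0$ is even in $v$ and $F_1$ is odd in $v$. It is \emph{intrinsic} if $F_0,F_1$ are real-valued, and \emph{smooth} if they are of class $C^\infty$. A smooth $F$ is \emph{poly slice monogenic of order $M$} if $\db_\jj^{\,M}F=0$ for all $\jj$, and \emph{slice monogenic} if this holds with $M=1$.
\end{definition}

Expanding $F_0$ and $F_1$ in the standard basis, we can write $F=\sum_AF^Ae_A$ with uniquely determined intrinsic functions $F^A$. The \emph{stem function} of an intrinsic $F$ is $\varphi(u+iv)=F_0(u,v)+iF_1(u,v)$. Stem functions are characterized by $\varphi=\varphi^\sharp$, where $\varphi^\sharp(z)=\overline{\varphi(\zb)}$. Passing to stem functions preserves products and turns $x,\xb,\partial_\jj,\db_\jj$ into $z,\zb,\partial=\partial_z,\db=\partial_{\zb}$. An \emph{intrinsic polynomial} is a finite sum $\sum c_{k\ell}\xb^kx^\ell$ with real coefficients.

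\medskip
Let $V\neq\{0\}$ be a real Banach space and $V_n=V\otimes\rr_n$. The real algebra $\B(V_n)$ consists of the operators $\sum_Ae_AB_A$ with $B_A\in\B(V)$; the $e_A$ commute with $\B(V)$. The set of paravector operators is denoted by $\B^{0,1}(V_n)$. The $S$-spectrum $\sigma_S(B)$ of $B\in\B(V_n)$ is the set of $s\in\rr^{n+1}$ for which $\Q_s(B)=B^2-2\Re(s)B+|s|^2\id$ is not invertible. For $T\in\B^{0,1}(V_n)$ and $f$ slice monogenic near $\sigma_S(T)$, the $S$-functional calculus is
\begin{equation}\label{Scalc}
f(T)=-\frac1{2\pi}\int_{\partial(U\cap\cc_\jj)}\Q_s(T)^{-1}(T-\overline s\id)\,ds_\jj\,f(s),\qquad ds_\jj=ds(-\jj),
\end{equation}
where $\cc_\jj=\rr+\jj\rr$ and $U\supset\sigma_S(T)$ is a bounded slice Cauchy domain with closure in the domain of $f$. It is right linear, and $(fg)(T)=f(T)g(T)$ when $f$ is intrinsic \cite{CSS}.

We write $\mathcal{PS}^M_L(\sigma_S(T))$ for the poly slice monogenic functions of order $M$ defined near $\sigma_S(T)$, and $\mathcal{PN}^M(\sigma_S(T))$ for the intrinsic ones. By \cite[Section 3]{ACDS}, every $F\in\mathcal{PS}^M_L(\sigma_S(T))$ has a unique decomposition $F(x)=\sum_{k<M}\xb^kf_k(x)$ with slice monogenic components $f_k$, which are intrinsic if $F$ is. Both formulations of the $PS$-functional calculus in \cite[Sections 5--7]{ACDS} give the operator
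\begin{equation}\label{PScalc}
F(T)=\sum_{k=0}^{M-1}\Tb^kf_k(T).
\end{equation}

\medskip
Give $V_\cc=V\oplus iV$ a complex Banach norm for which conjugation is isometric, and let
$$
\mathfrak B=\B(V_\cc)\otimes_\rr\rr_n=\B(V_n)\oplus i\B(V_n),\qquad \Big\|\sum_Ae_AX_A\Big\|=\sum_A\|X_A\| .
$$
This is a unital complex Banach algebra; in particular $i$ commutes with all $e_A$. We denote by $\sigma(X)$ the spectrum in $\mathfrak B$, and by $\kappa$ the conjugation of $\mathfrak B$ whose fixed points form $\B(V_n)$. The next lemma is well known, compare \cite{Vas,Gantner}.

\begin{lemma}\label{complex}
{\rm (I)} If $B\in\B(V_n)$, then $u+\jj v\in\sigma_S(B)$ if and only if $u+iv\in\sigma(B)$.

{\rm (II)} If $f$ is intrinsic and slice monogenic near $\sigma_S(T)$, with stem function $h$, then $f(T)$ equals the Riesz--Dunford function $h(T)$ computed in $\mathfrak B$.
\end{lemma}
\begin{proof}
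Let $s=u+\jj v$ and $\lambda=u+iv$. Then $\Q_s(B)=(B-\lambda)(B-\overline\lambda)$, and the two commuting factors are exchanged by $\kappa$. Since the inverse of a $\kappa$-fixed element is $\kappa$-fixed, (I) follows. For (II), note that $h=h^\sharp$ implies $h(T)\in\B(V_n)$. The real linear map $X+iY\mapsto X+Y\jj$, for $X,Y\in\B(V_n)$, therefore fixes $h(T)$. As $(\lambda-T)^{-1}=-\Q_s(T)^{-1}(T-\overline\lambda)$, it takes the Riesz--Dunford integral to \eqref{Scalc}.
\end{proof}

\begin{lemma}[Symmetry of paravector operators]\label{symmetry}
There is an isometric conjugate-linear automorphism $\theta$ of $\mathfrak B$ such that $\theta(T)=\Tb$ and $\theta(\Tb)=T$ for all $T\in\B^{0,1}(V_n)$.
\end{lemma}
\begin{proof}
Compose $\kappa$ with the isometric automorphism $\sum_Ae_AX_A\mapsto\sum_A(-1)^{|A|}e_AX_A$ induced by $e_j\mapsto-e_j$.
\end{proof}

From now on $T\in\B^{0,1}(V_n)$. We denote by $\A$ the unital complex subalgebra of $\mathfrak B$ generated by $T$ and $\Tb$, and by $\mathfrak A$ its closure. The letter $c$ stands for positive constants.

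\section{The product rule for noncommuting operators}\label{secgeneral}

We begin with the functions considered in \cite{ACDS} and make no assumption on $T$.

\begin{definition}[The $PS$-functional calculus with an insertion]\label{insertion}
For $B\in\B(V_n)$ and $G=\sum_k\xb^kg_k\in\mathcal{PS}^M_L(\sigma_S(T))$ we set
$$
G(T;B)=\sum_{k=0}^{M-1}\Tb^kB\,g_k(T),\qquad \delta(B)=B\Tb-\Tb B .
$$
\end{definition}

\begin{theorem}[Product rule (poly slice monogenic case)]\label{general}
Let $T\in\B^{0,1}(V_n)$, $F\in\mathcal{PN}^N(\sigma_S(T))$ and $G\in\mathcal{PS}^M_L(\sigma_S(T))$. Then
\begin{equation}\label{generalrule}
F(T)G(T)=(FG)(T)+\sum_{\ell=1}^{M-1}\frac1{\ell!}\big(\db_\jj^{\,\ell}G\big)\big(T;\delta^\ell(F(T))\big).
\end{equation}
\end{theorem}
\begin{proof}
Right multiplication by $\Tb$ is the sum of $\delta$ and of left multiplication by $\Tb$, and these two maps commute. Hence $B\Tb^k=\sum_\ell\binom k\ell\Tb^{k-\ell}\delta^\ell(B)$. Since $\db_\jj^{\,\ell}G=\sum_{k\geq\ell}\frac{k!}{(k-\ell)!}\xb^{k-\ell}g_k$, we obtain
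$$
B\,G(T)=\sum_{\ell=0}^{M-1}\frac1{\ell!}\big(\db_\jj^{\,\ell}G\big)\big(T;\delta^\ell(B)\big).
$$
Take $B=F(T)=\sum_h\Tb^hf_h(T)$. The $f_h$ are intrinsic, so $FG=\sum_{h,k}\xb^{h+k}f_hg_k$ and $f_h(T)g_k(T)=(f_hg_k)(T)$. Thus the term with $\ell=0$ is $(FG)(T)$.
\end{proof}

\begin{corollary}\label{iff}
{\rm (I)} For every $T$ we have $(Fg)(T)=F(T)g(T)$ whenever $F\in\mathcal{PN}^N(\sigma_S(T))$ and $g$ is slice monogenic near $\sigma_S(T)$.

{\rm (II)} The identity $(FG)(T)=F(T)G(T)$ holds for all $M,N$ and all $F,G$ as in Theorem \ref{general} if and only if $T\Tb=\Tb T$, that is, if and only if $T_0T_j=T_jT_0$ for $j=1,\dots,n$.
\end{corollary}
\begin{proof}
Point (I) is the case $M=1$. If $T\Tb=\Tb T$, then $\delta(F(T))=0$ by Lemma \ref{complex}(II), and the sum in \eqref{generalrule} vanishes. Conversely, for $F=x$ and $G=\xb$ the identity reads $\Tb T=T\Tb$. Finally, $[T,\Tb]=2\sum_je_j[T_j,T_0]$.
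\end{proof}

\begin{remark}
Commuting components do not guarantee the spectral mapping theorem. If $T=T_0$ is the rotation of $\rr^2$ by a right angle and $F=x-\xb$, then $F(T)=0$, whereas $F(\sigma_S(T))=2\mathbb S$. The next section introduces the analytic condition that we shall use instead.
\end{remark}

\section{Tempered operators and the commutation kernel}\label{sectempered}

The functions
$$
\omega_\zeta(z)=e^{\overline\zeta\,\zb-\zeta z}=e^{-2i\,\mathrm{Im}(\zeta z)},\qquad\zeta\in\cc,
$$
are the characters of the additive group $\cc$. We evaluate them at $T$ with the ordering of \eqref{PScalc}.

\begin{definition}[Tempered operators]
Let $E(\zeta)=e^{\overline\zeta\,\Tb}e^{-\zeta T}\in\mathfrak B$ and $\gamma\geq0$. We say that $T$ is \emph{$\gamma$-tempered} if $\|E(\zeta)\|\leq c(1+|\zeta|)^\gamma$ on $\cc$, and \emph{tempered} if this holds for some $\gamma$.
\end{definition}

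\begin{definition}[$C^\gamma$-bounded calculus]
The $PS$-functional calculus of $T$ is \emph{$C^\gamma$-bounded} if there is a closed disc $D\subset\cc$ centered at $0$ such that
\begin{equation}\label{bounded}
\|F(T)\|\leq c\,\|\varphi\|_{C^\gamma(D)}
\end{equation}
for all intrinsic polynomials $F$, where $\varphi$ is the stem function of $F$. For noninteger $\gamma$ we use the H\"older norm.
\end{definition}

\begin{lemma}\label{boundedtempered}
If the calculus of $T$ is $C^\gamma$-bounded, then $T$ is $\gamma$-tempered.
\end{lemma}
\begin{proof}
A complex polynomial $p=\sum c_{k\ell}\zb^kz^\ell$ equals $p_1+ip_2$, where $p_1=(p+p^\sharp)/2$ and $p_2=(p-p^\sharp)/2i$ have real coefficients. Thus \eqref{bounded} gives $\|\sum c_{k\ell}\Tb^kT^\ell\|\leq c\|p\|_{C^\gamma(D)}$. Applying this to the Taylor polynomials of $\omega_\zeta$ and passing to the limit, we get $\|E(\zeta)\|\leq c\|\omega_\zeta\|_{C^\gamma(D)}\leq c(1+|\zeta|)^\gamma$.
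\end{proof}

\begin{definition}[The commutation kernel]
We define operators $C_{k,\ell}\in\A\cap\B(V_n)$ by
$$
K(z,w)=e^{-w\Tb}e^{zT}e^{w\Tb}e^{-zT}=\sum_{k,\ell\geq0}z^kw^\ell C_{k,\ell},\qquad z,w\in\cc .
$$
\end{definition}

Since $K(z,0)=K(0,w)=\id$, we have $C_{0,0}=\id$ and $C_{k,0}=C_{0,k}=0$ for $k\geq1$. Differentiation gives
\begin{equation}\label{Kder}
\partial_wK=-\Tb K+K\,e^{zT}\Tb e^{-zT},\qquad \partial_zK=e^{-w\Tb}Te^{w\Tb}K-KT .
\end{equation}
Setting $w=0$ in the first identity and writing $\mathrm{ad}_T(X)=[T,X]$, we find
\begin{equation}\label{Ck1}
C_{k,1}=\frac1{k!}\,\mathrm{ad}_T^k(\Tb),\qquad k\geq1 .
\end{equation}

\begin{theorem}[Degree of the commutation kernel]\label{degree}
Let $T$ be $\gamma$-tempered.

{\rm (I)} The kernel $K$ is a polynomial of total degree at most $2\gamma$. If $\|E(\zeta)\|=o(|\zeta|^\gamma)$ as $|\zeta|\to\infty$, its total degree is less than $2\gamma$.

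{\rm (II)} For every $B\in\A$, the functions $z\mapsto e^{zT}Be^{-zT}$ and $w\mapsto e^{w\Tb}Be^{-w\Tb}$ are polynomials with coefficients in $\A$.
\end{theorem}
\begin{proof}
Step 1. By Lemma \ref{symmetry}, $\theta(E(\zeta))=e^{\zeta T}e^{-\overline\zeta\,\Tb}=E(\zeta)^{-1}$. Hence
\begin{equation}\label{inverse}
\|E(\zeta)^{-1}\|=\|E(\zeta)\| .
\end{equation}
If $X$ commutes with $\Tb$ and $Y$ commutes with $T$, then
\begin{equation}\label{rosenblum}
e^{zT}Xe^{-zT}=E(z)^{-1}XE(z),\qquad e^{w\Tb}Ye^{-w\Tb}=E(\overline w)YE(\overline w)^{-1}.
\end{equation}
The left-hand sides are entire, and by \eqref{inverse} the right-hand sides are $O(|z|^{2\gamma})$ and $O(|w|^{2\gamma})$. By Liouville's theorem both functions are polynomials of degree at most $2\gamma$.

\medskip
Step 2. The choice $X=\Tb$, $Y=T$ gives (II) for the two generators of $\A$, the coefficients being multiples of iterated commutators. Conjugation is multiplicative, so (II) holds on all of $\A$.

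\medskip
Step 3. The choice $X=e^{w\Tb}$ shows that, for each $w$, the function $K(\cdot,w)$ is a polynomial of degree at most $2\gamma$. The choice $Y=e^{zT}$ shows the same for $K(z,\cdot)$. So $C_{k,\ell}=0$ if $k>2\gamma$ or $\ell>2\gamma$, and $K$ is a polynomial. Let $d$ be its total degree. We now use the identity
\begin{equation}\label{antidiagonal}
K(\zeta,\overline\zeta)=E(-\zeta)E(\zeta).
\end{equation}
For $\zeta=re^{it}$ the left-hand side is a polynomial in $r$, in which $r^d$ has the coefficient $\sum_{k+\ell=d}e^{i(k-\ell)t}C_{k,\ell}$. The frequencies $k-\ell$ are distinct, so this coefficient is nonzero for some $t$. Along the corresponding ray, $\|K(\zeta,\overline\zeta)\|\geq cr^d$ for large $r$. The right-hand side of \eqref{antidiagonal} is $O(r^{2\gamma})$, respectively $o(r^{2\gamma})$, and (I) follows.
\end{proof}

\begin{remark}
The symmetry of paravector operators is essential here. If $S$ is the unilateral shift, then $e^{\overline\zeta S^*}e^{-\zeta S}$ is the Toeplitz operator with symbol $\omega_\zeta$, so it has norm one, although $S$ and $S^*$ do not commute. We make no claim for quaternionic operators with three imaginary components, to which Lemma \ref{symmetry} does not apply.
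\end{remark}

A kernel of degree at most three imposes strong relations on the algebra $\A$.

\begin{lemma}\label{nilpotent}
If $C_{k,\ell}=0$ for $k+\ell\geq4$, then the two-sided ideal $\mathcal J$ of $\A$ generated by $[T,\Tb]$ satisfies $\mathcal J^3=\{0\}$.
\end{lemma}
\begin{proof}
Write $K=\id+zwC+z^2wP+zw^2R$, where $C=[T,\Tb]$. The identities \eqref{Kder} can be rewritten as $[\Tb,K]=K\,\partial_wK(z,0)-\partial_wK$ and $[T,K]=\partial_zK-\partial_zK(0,w)\,K$, that is,
\begin{align*}
[\Tb,K]&=(zwC+z^2wP+zw^2R)(zC+z^2P)-2zwR,\\
[T,K]&=2zwP-(wC+w^2R)(zwC+z^2wP+zw^2R).
\end{align*}
The coefficients of $zw$, $z^2w$ and $zw^2$ give
\begin{equation}\label{brackets}
\begin{aligned}
{}[\Tb,C]&=-2R,&\qquad [\Tb,P]&=C^2,&\qquad [\Tb,R]&=0,\\
[T,C]&=2P,& [T,P]&=0,& [T,R]&=-C^2.
\end{aligned}
\end{equation}
The remaining coefficients of the first identity give $CP+PC=P^2=RC=RP=0$, and those of the second give $CP=CR+RC=R^2=0$. Hence all products of two of the operators $C,P,R$ vanish, except possibly $C^2$ and $PR$. Moreover, by \eqref{brackets},
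$$
0=[\Tb,CP]=-2RP+C^3=C^3,\qquad 0=[\Tb,PC]=C^3-2PR=-2PR .
$$
Therefore the linear span $\mathcal W$ of $C,P,R,C^2$ satisfies $\mathcal W^3=\{0\}$. We also have $[T,C^2]=[\Tb,C^2]=0$. Together with \eqref{brackets}, this shows that $\mathcal W$ is invariant under commutation with $T$ and $\Tb$, so $\mathcal W\A\subset\A\mathcal W$. Thus $\A\mathcal W$ is a two-sided ideal containing $C$, and $(\A\mathcal W)^3\subset\A\mathcal W^3=\{0\}$.
\end{proof}

\section{Formulation of the $PS$-functional calculus for smooth slice functions}\label{secsmooth}

By Fourier inversion, every $\varphi\in C_c^\infty(\cc)$ has a unique representation $\varphi=\int_\cc\widehat\varphi(\zeta)\,\omega_\zeta\,dm(\zeta)$, where $\widehat\varphi$ is a Schwartz function and $dm$ is the Lebesgue measure. With this normalization,
\begin{equation}\label{fourier}
\widehat{z\varphi}=\partial_\zeta\widehat\varphi,\quad
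\widehat{\zb\varphi}=-\partial_{\overline\zeta}\widehat\varphi,\quad
\widehat{\partial\varphi}=-\zeta\widehat\varphi,\quad
\widehat{\db\varphi}=\overline\zeta\widehat\varphi,\quad
\widehat{\varphi\psi}=\widehat\varphi*\widehat\psi .
\end{equation}
Let $T$ be tempered and $B\in\A$. By Theorem \ref{degree}(II), the function
$$
E_B(\zeta)=e^{\overline\zeta\,\Tb}Be^{-\zeta T}=\big(e^{\overline\zeta\,\Tb}Be^{-\overline\zeta\,\Tb}\big)E(\zeta)
$$
grows at most polynomially. Hence
\begin{equation}\label{Phi}
\Phi_B(\varphi)=\int_\cc\widehat\varphi(\zeta)E_B(\zeta)\,dm(\zeta),\qquad\varphi\in C_c^\infty(\cc),
\end{equation}
is an $\mathfrak A$-valued distribution of finite order. We write $\Phi=\Phi_\id$. As usual, a distribution with compact support is applied to any function that is smooth near the support.

\begin{lemma}\label{distribution}
Let $T$ be tempered and $B\in\A$.

{\rm (I)} We have $\supp\Phi_B\subset\sigma(T)$ and $\supp\Phi=\sigma(T)$.

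{\rm (II)} If $h$ is holomorphic near $\sigma(T)$ and $k\geq0$, then $\Phi_B(\zb^kh)=\Tb^kB\,h(T)$.

{\rm (III)} If $B\in\B(V_n)$ and $\varphi=\varphi^\sharp$, then $\Phi_B(\varphi)\in\B(V_n)$.
\end{lemma}
\begin{proof}
Step 1. We have $\partial_\zeta E_B=-E_BT$ and $\partial_{\overline\zeta}E_B=\Tb E_B$. By \eqref{fourier} and integration by parts,
\begin{equation}\label{module}
\Phi_B(z\varphi)=\Phi_B(\varphi)T,\qquad \Phi_B(\zb\varphi)=\Tb\,\Phi_B(\varphi).
\end{equation}
Let $\lambda\notin\sigma(T)$, let $0<r<\|(T-\lambda)^{-1}\|^{-1}$, and let $\varphi$ be supported in the disc $|z-\lambda|\leq r$. If $\Phi_B$ has order at most $q$, then as $N\to\infty$
$$
\|\Phi_B(\varphi)\|=\big\|\Phi_B\big((z-\lambda)^N\varphi\big)(T-\lambda)^{-N}\big\|\leq cN^qr^N\|(T-\lambda)^{-1}\|^N\longrightarrow0 .
$$
Thus $\supp\Phi_B\subset\sigma(T)$, and \eqref{module} extends to all $\varphi$ that are smooth near $\supp\Phi_B$.

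\medskip
Step 2. Let $\tau\in C_c^\infty(\cc)$ equal $1$ near the origin. For large $r$,
$$
\Phi_B(1)=\Phi_B(\tau(\cdot/r))=\int_\cc\widehat\tau(\zeta)E_B(\zeta/r)\,dm(\zeta).
$$
Letting $r\to\infty$ we get $\Phi_B(1)=\tau(0)E_B(0)=B$. By \eqref{module}, $\Phi_B((\lambda-z)^{-1})=B(\lambda-T)^{-1}$ for $\lambda\notin\sigma(T)$. The Cauchy integral representing $h$ converges with all derivatives near $\sigma(T)$, so $\Phi_B(h)=Bh(T)$. Now (II) follows from \eqref{module}.

\medskip
Step 3. Let $\lambda\notin\supp\Phi$ and $\psi=(z-\lambda)^{-1}$. By \eqref{module}, $\Phi(\psi)(T-\lambda)=\id$ and $(\Tb-\overline\lambda)\Phi(\overline\psi)=\id$. Applying $\theta$ to the second identity shows that $T-\lambda$ also has a right inverse. Hence $\lambda\notin\sigma(T)$, which completes (I).

\medskip
Step 4. After multiplication by a real cutoff function that is even in $v$, we may assume in (III) that $\varphi\in C^\infty(\cc)$. Choose polynomials $p_\nu\to\varphi$ in $C^\infty(\cc)$. The polynomials $(p_\nu+p_\nu^\sharp)/2$ have real coefficients and the same limit, so (III) follows from (II).
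\end{proof}

Let $\mathcal{SC}_L^\infty(\sigma_S(T))$ be the set of smooth left slice functions defined near $\sigma_S(T)$, two functions being identified if they agree near $\sigma_S(T)$. A map on this set is called \emph{continuous} if it preserves limits of sequences that converge in the $C^\infty$ topology, in the variables $(u,v)$, on a common neighborhood of $\sigma(T)$.

\begin{definition}[The smooth $PS$-functional calculus]\label{smoothcalc}
Let $T$ be tempered and $B\in\A\cap\B(V_n)$. For $F=\sum_AF^Ae_A\in\mathcal{SC}_L^\infty(\sigma_S(T))$, where $F^A$ has the stem function $\varphi^A$, we set
$$
F(T;B)=\sum_A\Phi_B(\varphi^A)\,e_A,\qquad F(T)=F(T;\id).
$$
\end{definition}

By Lemmas \ref{complex} and \ref{distribution}, these operators belong to $\B(V_n)$. For poly slice monogenic $F$ they coincide with those of Definition \ref{insertion} and of \eqref{PScalc}.

\begin{theorem}[Extension to smooth slice functions]\label{extension}
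For $T\in\B^{0,1}(V_n)$ the following conditions are equivalent.

{\rm (a)} The $PS$-functional calculus has a continuous right linear extension to $\mathcal{SC}_L^\infty(\sigma_S(T))$.

{\rm (b)} The $PS$-functional calculus is $C^\gamma$-bounded for some $\gamma$.

{\rm (c)} The operator $T$ is tempered.

\noindent In this case the extension is unique and is given by Definition \ref{smoothcalc}.
\end{theorem}
\begin{proof}
An extension as in (a) is a continuous real linear map on the Fr\'echet space of stem functions in $C^\infty(\cc)$, which gives (b). Lemma \ref{boundedtempered} shows that (b) implies (c), and Definition \ref{smoothcalc} shows that (c) implies (a). Uniqueness follows from right linearity and from the approximation in Step 4 above.
\end{proof}

\section{The product rule for smooth functions and the spectral mapping theorem}\label{secmain}

We can now prove the main results. No commutation among $T_0,\dots,T_n$ is assumed in this section.

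\begin{theorem}[Product rule (smooth case)]\label{smoothproduct}
Let $T\in\B^{0,1}(V_n)$ be $\gamma$-tempered; this holds in particular if its calculus is $C^\gamma$-bounded. Let $F,G\in\mathcal{SC}_L^\infty(\sigma_S(T))$ with $F$ intrinsic. Then
\begin{equation}\label{wick}
F(T)G(T)=(FG)(T)+\sum_{k,\ell\geq1,\ k+\ell\leq2\gamma}\big(\partial_\jj^kF\ \db_\jj^{\,\ell}G\big)(T;C_{k,\ell}).
\end{equation}
\end{theorem}
\begin{proof}
By the definition of $K$ and Theorem \ref{degree}(I),
$$
E(\zeta)E(\eta)=e^{(\overline\zeta+\overline\eta)\Tb}K(-\zeta,\overline\eta)\,e^{-(\zeta+\eta)T}
=\sum_{k+\ell\leq2\gamma}(-\zeta)^k\,\overline\eta^{\,\ell}E_{C_{k,\ell}}(\zeta+\eta).
$$
Let $\varphi,\psi\in C_c^\infty(\cc)$. We multiply by $\widehat\varphi(\zeta)\widehat\psi(\eta)$ and integrate in both variables. All integrals converge absolutely, and \eqref{fourier} gives
\begin{equation}\label{wickcomplex}
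\Phi(\varphi)\Phi(\psi)=\sum_{k+\ell\leq2\gamma}\Phi_{C_{k,\ell}}\big(\partial^k\varphi\ \db^{\,\ell}\psi\big).
\end{equation}
By Lemma \ref{distribution}(I), this holds for all $\varphi,\psi$ that are smooth near $\sigma(T)$. Apply it to the stem functions of $F$ and $G^A$, multiply by $e_A$ on the right and sum over $A$. Since $C_{0,0}=\id$ and $C_{k,0}=C_{0,k}=0$ for $k\geq1$, we obtain \eqref{wick}.
\end{proof}

\begin{remark}\label{unique}
The coefficients in a formula of this type are uniquely determined. Indeed, for $F=x^k$ and $G=\xb^\ell$ it expresses $k!\,\ell!\,C_{k,\ell}$ through $T$, $\Tb$ and the $C_{a,b}$ with $a+b<k+\ell$. So no term with $C_{k,\ell}\neq0$ can be omitted.
\end{remark}

\begin{corollary}[Automatic multiplicativity]\label{automatic}
Suppose that $\|E(\zeta)\|=o(|\zeta|)$; this holds in particular if the calculus is $C^\gamma$-bounded for some $\gamma<1$. Then $T_0$ commutes with $T_1,\dots,T_n$, and $(FG)(T)=F(T)G(T)$ for all $F,G\in\mathcal{SC}_L^\infty(\sigma_S(T))$ with $F$ intrinsic.
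\end{corollary}
\begin{proof}
By Theorem \ref{degree}(I), $C_{k,\ell}=0$ for $k+\ell\geq2$. In particular $[T,\Tb]=C_{1,1}=0$, and the sum in \eqref{wick} vanishes.
\end{proof}

Even when it is not multiplicative, the calculus is local in the following sense.

\begin{lemma}\label{local}
Let $T$ be tempered and let $\varphi,\psi\in C_c^\infty(\cc)$ have disjoint supports. Then $\Phi(\varphi)B\,\Phi(\psi)=0$ for all $B\in\mathfrak A$.
\end{lemma}
\begin{proof}
By continuity we may assume $B\in\A$. Two applications of Theorem \ref{degree}(II) show that $E(\zeta)BE(\zeta)^{-1}$ is a finite sum $\sum(-\zeta)^a\,\overline\zeta^{\,b}B_{a,b}$ with $B_{a,b}\in\A$. By \eqref{fourier} and \eqref{Phi},
$$
\Phi(\varphi)B=\sum B_{a,b}\,\Phi(\partial^a\db^{\,b}\varphi).
$$
Each product $\Phi(\partial^a\db^{\,b}\varphi)\Phi(\psi)$ vanishes by \eqref{wickcomplex}.
\end{proof}

\begin{theorem}[The spectral mapping theorem]\label{smt}
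Suppose that $\|E(\zeta)\|=o(|\zeta|^2)$; this holds in particular if the calculus is $C^\gamma$-bounded for some $\gamma<2$. Then
$$
\sigma_S(F(T))=F(\sigma_S(T))
$$
for every intrinsic $F\in\mathcal{SC}_L^\infty(\sigma_S(T))$, and hence for every $F\in\mathcal{PN}^M(\sigma_S(T))$.
\end{theorem}
\begin{proof}
By Lemma \ref{complex}(I) it suffices to prove $\sigma(\Phi(\varphi))=\varphi(\sigma(T))$ for every complex function $\varphi$ that is smooth near $\sigma(T)$. Subtracting constants, we must show that $\Phi(\varphi)$ is invertible in $\mathfrak B$ if and only if $\varphi$ has no zero on $\sigma(T)$. We may assume $\varphi\in C_c^\infty(\cc)$.

\medskip
Step 1. By Theorem \ref{degree}(I) and Lemma \ref{nilpotent}, the closure $\mathfrak J$ of $\mathcal J$ satisfies $\mathfrak J^3=\{0\}$. The algebra $\A/\mathcal J$ is commutative, so $\Phi(p_1)\Phi(p_2)-\Phi(p_1p_2)\in\mathcal J$ for polynomials $p_1,p_2$. By density, this difference lies in $\mathfrak J$ for any two smooth functions. If $\varphi$ has no zero on $\sigma(T)$, it follows that $\Phi(\varphi)\Phi(1/\varphi)$ and $\Phi(1/\varphi)\Phi(\varphi)$ differ from $\id$ by nilpotent operators. So $\Phi(\varphi)$ is invertible. In particular, the spectral radius of any $\Phi(\psi)$ is at most $\sup_{\sigma(T)}|\psi|$.

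\medskip
Step 2. Suppose that $\varphi(\lambda)=0$ for some $\lambda\in\sigma(T)$ and that $X=\Phi(\varphi)$ is invertible. Fix $0<\varepsilon<\|X^{-1}\|^{-1}$. Choose $\tau\in C_c^\infty(\cc)$, equal to $1$ on an open disc $\Delta$ about $\lambda$, such that $|\tau\varphi|\leq\varepsilon$ everywhere. By Step 1, the spectral radius of $Y=\Phi(\tau\varphi)$ is at most $\varepsilon$. For $\psi\in C_c^\infty(\Delta)$, Lemma \ref{local} gives
$$
(X^N-Y^N)\Phi(\psi)=\sum_{a+b=N-1}X^a\,\Phi\big((1-\tau)\varphi\big)\,Y^b\,\Phi(\psi)=0 .
$$
Hence $\Phi(\psi)=X^{-N}Y^N\Phi(\psi)\to0$ as $N\to\infty$. Thus $\lambda\notin\supp\Phi$, contrary to Lemma \ref{distribution}(I).
\end{proof}

\section{Optimality of the exponents and operators with self-adjoint components}\label{secsharp}

\subsection{Optimality of the exponents}

By Remark \ref{unique}, point (I) below shows that the bound $2\gamma$ in Theorem \ref{smoothproduct} cannot be lowered. Points (II) and (III) show that Corollary \ref{automatic} and Theorem \ref{smt} fail at their endpoints.

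\begin{theorem}\label{sharp}
For every $n\geq1$ there are paravector operators over real Hilbert spaces with the following properties.

{\rm (I)} For each integer $d\geq2$, a $\frac d2$-tempered operator with $C_{d-1,1}\neq0$.

{\rm (II)} An operator whose calculus is $C^1$-bounded and for which $T\Tb\neq\Tb T$.

{\rm (III)} An operator whose calculus is $C^2$-bounded and for which the spectral mapping theorem fails for $F(x)=x+\xb$.
\end{theorem}
\begin{proof}
In all three cases $T=T_0+e_1T_1$.

\medskip
Step (I). Let $(y_1,y_2)$ be the coordinates of $\rr^2$, and put $y=y_1+iy_2$ and $\partial_r=\partial/\partial y_r$. Let $\mathcal H^a$ be the closed subspace of the real Sobolev space $H^a(\rr^2)$ formed by the elements supported in the closed unit disc, and let $V=\mathcal H^{d/2}\oplus\mathcal H^{-d/2}$. Smooth functions act boundedly on $V_\cc$ by multiplication on both summands. For a differential operator $L$ of order at most $d$ with smooth coefficients, let $\epsilon L$ be the bounded operator $(f,g)\mapsto(0,Lf)$. The product of two operators of this form is zero. We set
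$$
T_0=y_1,\qquad T_1=y_2+\epsilon\,\partial_1^{d-1}.
$$
The complementary idempotents $p_\pm=\frac12(1\mp ie_1)$ commute with $T_0,T_1$ and satisfy $e_1p_\pm=\pm ip_\pm$. Therefore
$$
T=p_+Z_++p_-Z_-,\qquad \Tb=p_+Z_-+p_-Z_+,
$$
where $Z_+=y+i\epsilon\,\partial_1^{d-1}$ and $Z_-=\overline y-i\epsilon\,\partial_1^{d-1}=\kappa(Z_+)$. We have $[Z_+,Z_-]=2i(d-1)\epsilon\,\partial_1^{d-2}$ and $[Z_+,\epsilon\,\partial_1^k]=-k\epsilon\,\partial_1^{k-1}$. Hence $\mathrm{ad}_{Z_+}^{d-1}(Z_-)$ is a nonzero multiple of the operator $(f,g)\mapsto(0,f)$, and $C_{d-1,1}\neq0$ by \eqref{Ck1}.

Differentiating in $z$ and $w$, one checks that
$$
e^{zZ_+}=e^{zy}\Big(1+\frac id\,\epsilon\big[(\partial_1+z)^d-\partial_1^d\big]\Big),\qquad
e^{wZ_-}=e^{w\overline y}\Big(1-\frac id\,\epsilon\big[(\partial_1+w)^d-\partial_1^d\big]\Big).
$$
Consequently
\begin{equation}\label{example}
e^{wZ_-}e^{zZ_+}=e^{w\overline y+zy}\Big(1+\frac id\,\epsilon\big[2(\partial_1+z)^d-\partial_1^d-(\partial_1+z+w)^d\big]\Big).
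\end{equation}
Let $W(\zeta)$ be this operator for $z=-\zeta$ and $w=\overline\zeta$. Since $E(\zeta)=p_+W(\zeta)+p_-\kappa(W(\overline\zeta))$, it is enough to estimate $W(\zeta)$.

Write $\omega_\zeta(y)=e^{i(\xi_1y_1+\xi_2y_2)}$, where $\xi\in\rr^2$ and $|\xi|=2|\zeta|$. Multiplication by $\omega_\zeta$ moves the frequency $\eta\in\rr^2$ to $\eta+\xi$. Let $\alpha$ be the smaller and $\beta$ the larger of the numbers $1+|\eta|$ and $1+|\eta+\xi|$. Then $\beta/\alpha\leq1+|\xi|$ and $|\xi|+|\eta|\leq3\beta$. The two diagonal entries of $W(\zeta)$ have norm at most $c\sup_\eta(\beta/\alpha)^{d/2}$. The symbol of the bracket in \eqref{example} is a homogeneous polynomial of degree $d$ in $(\xi,\eta)$. So the off-diagonal entry, which maps $\mathcal H^{d/2}$ to $\mathcal H^{-d/2}$, has norm at most
$$
c\sup_\eta\frac{\beta^d}{(\alpha\beta)^{d/2}}=c\sup_\eta\Big(\frac\beta\alpha\Big)^{d/2}.
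$$
Thus $\|W(\zeta)\|\leq c(1+|\zeta|)^{d/2}$, and $T$ is $\frac d2$-tempered.

\medskip
Step (II). Take $d=2$ in Step (I), so that $[T,\Tb]=C_{1,1}\neq0$. The bracket in \eqref{example} equals $2(z-w)\partial_1+z^2-2zw-w^2$. Let $F$ be an intrinsic polynomial with stem function $\varphi(y)=\sum c_{k\ell}\overline y^ky^\ell$. Comparing Taylor coefficients in \eqref{example}, we get $F(T)=p_+X+p_-\kappa(X)$, where
$$
X=\sum c_{k\ell}Z_-^kZ_+^\ell=\varphi+\frac i2\,\epsilon\big[2(\partial\varphi-\db\varphi)\,\partial_1+(\partial^2\varphi-2\partial\db\varphi-\db^{\,2}\varphi)\big].
$$
The right-hand side does not change if we multiply $\varphi$ by a fixed cutoff function that equals $1$ near the closed unit disc and is supported in the disc $D$ of radius $2$. Multiplication by $\varphi$ on $H^{\pm1}$ and the operator $(\partial\varphi-\db\varphi)\partial_1:H^1\to L^2$ then have norm at most $c\|\varphi\|_{C^1(D)}$. The same bound holds for multiplication by a second derivative of $\varphi$, as a map from $H^1$ to $H^{-1}$, because
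$$
(\partial_r\partial_s\varphi)f=\partial_r\big((\partial_s\varphi)f\big)-(\partial_s\varphi)\,\partial_rf .
$$
Hence \eqref{bounded} holds with $\gamma=1$.

\medskip
Step (III). On $V=\rr^2$ take
$$
T_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad T_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
Then $T^2=\Tb^2=0$ and $\sigma_S(T)=\{0\}$. An intrinsic polynomial with stem function $\varphi$ is sent to $\varphi(0)\id+\partial\varphi(0)T+\db\varphi(0)\Tb+\partial\db\varphi(0)\Tb T$, so the calculus is $C^2$-bounded. For $F=x+\xb$ we have $F(\sigma_S(T))=\{0\}$, while $F(T)=2T_0$ has $S$-spectrum $\{-2,2\}$.
\end{proof}

\subsection{Self-adjoint components}

Let $V$ be a real Hilbert space and let $T_0,\dots,T_n$ be self-adjoint. Left multiplication by $e_j$ is skew-adjoint on $V_n$, so $\Tb=T^*$. The algebra $\mathfrak B$ acts faithfully on the complexification of $V_n$. We use the corresponding operator norm, which is equivalent to the previous one and makes $\mathfrak B$ and $\mathfrak A$ into $C^*$-algebras. Point (I) below is an analogue, with a normal operator in place of a self-adjoint one, of Helton's characterization of Jordan operators \cite{Helton}.

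\begin{theorem}\label{hilbert}
Let $T\in\B^{0,1}(V_n)$ have self-adjoint components.

{\rm (I)} The $PS$-functional calculus extends continuously to $\mathcal{SC}_L^\infty(\sigma_S(T))$ if and only if $T=N+Q$, where $N,Q\in\B(V_n)$ commute, $N$ is normal and $Q$ is nilpotent. If $\nu\geq0$ is the largest integer with $Q^\nu\neq0$, then $T$ is $\gamma$-tempered exactly for $\gamma\geq2\nu$.

{\rm (II)} The spectral mapping theorem holds for all intrinsic polynomials if and only if the exact product rule holds, that is, if and only if $T$ is normal.
\end{theorem}
\begin{proof}
Step (I). We use Theorem \ref{extension}. Suppose that $T=N+Q$. By the Fuglede theorem \cite{Ros}, $Q$ commutes with $N^*$, so
$$
E(\zeta)=e^{\overline\zeta N^*-\zeta N}\,e^{\overline\zeta Q^*}e^{-\zeta Q}.
$$
The first factor is unitary. The remaining product is a polynomial in $\zeta,\overline\zeta$ whose part of highest degree is $(-1)^\nu|\zeta|^{2\nu}(Q^\nu)^*Q^\nu/(\nu!)^2\neq0$. So $T$ is $\gamma$-tempered exactly for $\gamma\geq2\nu$.

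Conversely, let $T$ be tempered, let $\Phi$ have order at most $q$, and let $\pi$ be an irreducible representation of $\mathfrak A$. The distribution $\pi\circ\Phi$ is nonzero because $\Phi(1)=\id$. If its support contained two points, there would be test functions $\varphi,\psi$ with disjoint supports such that $\pi(\Phi(\varphi))\neq0$ and $\pi(\Phi(\psi))\neq0$. Since every nonzero vector is cyclic for $\pi$, this would contradict Lemma \ref{local}. So the support is a single point $\lambda_\pi\in\sigma(T)$. A distribution of order at most $q$ supported at $\lambda_\pi$ annihilates $(z-\lambda_\pi)^{q+1}$, whence
\begin{equation}\label{nilfibre}
(\pi(T)-\lambda_\pi)^{q+1}=0 .
\end{equation}
For an open set $O\subset\cc$, we have $\lambda_\pi\in O$ if and only if $\Phi(\varphi)\notin\ker\pi$ for some $\varphi\in C_c^\infty(O)$. Thus $\ker\pi\mapsto\lambda_\pi$ is a well-defined bounded continuous function on the primitive ideal space of $\mathfrak A$. By the Dauns--Hofmann theorem \cite[Section 4.4]{Ped}, every such function comes from the center: there is a central $N\in\mathfrak A$ with $\pi(N)=\lambda_\pi\id$ for all irreducible $\pi$. Being central, $N$ is normal and commutes with $Q=T-N$. Irreducible representations separate points, so $Q^{q+1}=0$ by \eqref{nilfibre}.

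It remains to see that $N\in\B(V_n)$. The conjugation $\kappa$ preserves $\mathfrak A$ and its center. Hence $\kappa(N)-N=Q-\kappa(Q)$ is central, and it is a difference of two commuting nilpotent operators. It is thus both normal and nilpotent, so it is zero.

\medskip
Step (II). By Corollary \ref{iff}, the exact product rule is equivalent to normality. If $T$ is normal, then $E(\zeta)$ is unitary and Theorem \ref{smt} applies. Conversely, assume the spectral mapping theorem for intrinsic polynomials. Given $F=\sum c_{k\ell}\xb^kx^\ell$ with stem function $\varphi$, let $F^c=\sum c_{k\ell}\xb^\ell x^k$. Its stem function is $\overline\varphi$, and $F^c(T)=F(T)^*$. The operators $(F\pm F^c)(T)$ are normal, so their norms equal their spectral radii, which are at most $2\sup_{\sigma(T)}|\varphi|$. Hence the calculus is $C^0$-bounded, and $T$ is normal by Corollary \ref{automatic}.
\end{proof}

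\end{document}
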